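\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pa}{\mathrm{pa}}

\title{Outlasting $p$-Hackers:\\ Synthetic Data with an Exponential Lifetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a wide dataset can screen $p$-hackers for an exponentially long time, even when every test is run on public data. The data steward must know the conditional-independence structure of the covariates, but not their distribution. The outcome may depend on the covariates in any way, and researchers may test any bounded statistics, chosen adaptively and in collusion. With $D$ variables, we answer $k$ such queries to accuracy $\alpha$ from about $\alpha^{-2}\log k\cdot\log^5(D/\alpha)$ observations. Up to the last factor, this is what pre-registered queries would need. The best previous guarantee needs about $\min\{\sqrt k,\sqrt D\}$ observations at constant accuracy. Our policy publishes synthetic data and revises it in response to proposals. Responding is essential: with $N$ observations, every policy of releasing noisy data on a fixed schedule fails within $O(N)$ periods.
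\end{abstract}

\section{Introduction}

Large datasets are collected rarely and analyzed many times. Each published result tells later researchers something about the accidents of the sample, and a $p$-hacker can build these accidents into a finding that the sample will confirm. A steward who wants her data to keep separating true findings from spurious ones must therefore ask how long it can do so.

Echenique and He (2024) show that noise in a public release screens out $p$-hackers. They then study a dataset with one observation that is reused over time, where transparency requires each test to be run on a public noisy copy. There the steward gives up on noise after finitely many periods. In this paper, we ask how the lifetime of a dataset grows with its size, and which kind of release makes it longest. We find that transparent testing is compatible with a lifetime that is nearly exponential in the number of observations.

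\subsection{Data Reuse}

If hypotheses are fixed in advance, $N$ observations can evaluate exponentially many of them. If each hypothesis may depend on earlier answers, the literature on adaptive data analysis finds a \emph{quadratic barrier}. About $N^2$ queries can be answered at constant accuracy (Dwork et al., 2015a; Bassily et al., 2016), and no method can answer more once the data has on the order of $N^2$ variables (Hardt and Ullman, 2014; Steinke and Ullman, 2015).

The populations that produce this barrier are special: they consist of a few types, each carrying a long secret key. The barrier says nothing about standard statistical models. Yet, to our knowledge, no way around it was known even for independent binary covariates with unknown means.

\subsection{Synthetic Data}

A synthetic dataset consists of artificial records drawn from a model fitted to the real ones. The idea comes from privacy protection (Rubin, 1993). A simple way to make such a record is to fill in one variable at a time, each time copying the entry of a randomly chosen real record that agrees on the relevant earlier variables.

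We show that this procedure has a second virtue. Researchers who learn enough about a set of real records can make it useless, in that no reweighting of the records represents the population any longer. Synthetic data of this kind can always be repaired by reweighting. Moreover, the cost of the repair is only a small fraction of the information that the researchers had to acquire.

\subsection{Setup and Key Results}

A principal holds $N$ observations of $D$ variables. In each period a researcher claims that some bounded statistic has a high population mean. The principal then publishes a dataset, and a policymaker tests the claim on it.

We first consider \emph{scheduled} policies, whose releases do not depend on the proposals. They include dissemination noise and sample splitting. Every such policy fails to tell an expert from a hacker within $O(1+\alpha^2N)$ periods, where $\alpha$ is the effect size (Proposition \ref{prop:scheduled}). This is so even with independent covariates.

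Our main result is that a policy which responds to proposals does exponentially better (Theorem \ref{thm:main}). Suppose the covariates follow a Bayesian network with a known graph and unknown conditional probabilities, with no very rare parent values. Then
\[
N\approx\frac{\log k}{\alpha^2}\cdot\log^5\frac{D}{\alpha}
\]
observations keep all of $k$ tests accurate, whatever the researchers do. For instance, with $D=N^{100}$ variables and fixed $\alpha$, the lifetime is $\exp(cN/\log^5N)$ periods, where earlier methods guarantee about $N^2$. The factor $\alpha^{-2}\log k$ is needed even for pre-registered hypotheses (Proposition \ref{prop:lower}). So in this class of populations, adaptivity costs only a polylogarithmic factor.

The principal does not achieve this by learning the population. That would take at least on the order of $D$ observations, and she has far fewer.

\subsection{Alternative Solutions to Data Reuse}

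One alternative is to spend fresh observations on each test. This lasts about $\alpha^2N$ periods, up to a logarithm.

A second is differential privacy, which underlies the best guarantees for arbitrary populations. Gribelyuk et al.\ (2026) answer $k$ queries on $D$ binary variables from
\[
\frac1{\alpha^2}+\min\left\{\frac{\sqrt k}{\alpha},\frac{\sqrt D}{\alpha^2}\right\}
\]
observations, up to polylogarithmic factors. The $\sqrt D$ cannot be avoided in general (Steinke and Ullman, 2015; Lyu and Talwar, 2025). Nor can a private method exploit independence to avoid it, since privately releasing the $D$ means of independent covariates already takes about $\sqrt D$ observations (Bun et al., 2014; Dwork et al., 2015c). In our setting, then, credibility is exponentially cheaper than privacy.

A third is to limit the researchers, by restricting what they know (Elder, 2016; Nissim et al., 2023), how they use past answers (Zrnic and Hardt, 2019), or which answers they receive (Blum and Hardt, 2015). We impose no such limits.

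\subsection{Related Literature}

The closest result is due to Huh (2026), who obtains sample sizes logarithmic in $k$, with an efficient algorithm, when the population has bounded density relative to a \emph{known} distribution. This covers known covariate distributions. It does not cover independent covariates with unknown means, where the density ratio to any one reference can be exponential in $D$. We allow the reference itself to be unknown and unlearnable, but our policy is not computationally efficient.

Our policy borrows its architecture from Gribelyuk et al.\ (2026). They arrange independent batches in a chain, move both neighbors when they disagree, with a smaller step on the better protected side, and track a joint potential. Their batches are reweighted real records protected by differential privacy. We use synthetic distributions and no privacy. The reweighting rule is the multiplicative weights rule of Hardt and Rothblum (2010), and we control leakage by counting transcripts, as in Dwork et al.\ (2015b).

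The new ingredient is a negative-moment inequality for synthetic data, whose constants depend only logarithmically on $D$ (Lemmas \ref{lem:columns} and \ref{lem:mix}). Its form is inspired by reverse hypercontractivity (Borell, 1982; Mossel et al., 2013), but we prove it from scratch. Finally, modeling the covariates while leaving the outcome unrestricted follows Cand\`es et al.\ (2018).

\section{Model and Long-Run Screening Using Synthetic Data}

\subsection{The Baseline Model}

Logarithms are natural, and $Pf$ denotes the mean of a function $f$ under a distribution $P$.

\subsubsection{The Raw Dataset}

A record is a vector $x=(x_1,\dots,x_D)\in\X$, where each variable takes at most $r\ge2$ values. The raw dataset consists of $N$ independent records, or \emph{rows}, from an unknown population $P$.

Each variable $j$ has a known set of parents $\pa(j)\subseteq\{1,\dots,j-1\}$. A \emph{context} for $j$ is a value of $x_{\pa(j)}$. A variable without parents has a single context, which always occurs. A \emph{network} is a distribution of the form
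\[
P^\circ(x)=\prod_{j=1}^D\pi_j(x_j\mid x_{\pa(j)}),
\]
with arbitrary conditional probabilities $\pi_j$. For $b\ge0$ and $0<\mu\le1$, let $\cP(b,\mu)$ be the set of populations $P$ such that
\begin{enumerate}
\item $P(x)\le e^bP^\circ(x)$ for all $x$, for some network $P^\circ$; and
\item every context of every variable has probability at least $\mu$ under $P$.
\end{enumerate}
The principal knows the parents, $b$ and $\mu$. She knows neither $P$ nor $P^\circ$.

With no parents, $\cP(0,1)$ is the set of all populations with independent variables. With $\pa(j)=\{j-1\}$ we get Markov chains, such as a stylized genetic sequence. The parameter $b$ allows departures from the network of a completely unknown form. In particular, we can append a binary outcome that depends on the covariates in any way at all. Give it no parents and make it a fair coin under $P^\circ$. This adds only $\log2$ to $b$.

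\subsubsection{Players and Their Incentives}

There are $k$ periods. In period $t$ a researcher submits a \emph{proposal} $(\phi_t,c_t)$, which claims that the \emph{score} $\phi_t:\X\to[0,1]$ has mean above $c_t$. The score can be any function of the record. It could be the accuracy of a prediction rule that uses all the covariates. Given $\alpha>0$, the proposal is \emph{false} if $P\phi_t\le c_t$ and \emph{strong} if $P\phi_t>c_t+2\alpha$.

As in Echenique and He (2024), the researcher is a \emph{maven} with probability $1-h$ and a \emph{hacker} otherwise. Mavens submit strong proposals, and hackers try to get false ones passed. The principal gains 1 when a strong proposal passes and loses 1 when a false one does. Her first-best payoff is $1-h$ per period.

\subsubsection{Release Policies}

After seeing the proposal, the principal publishes a distribution $Q_t$ on $\X$, which we think of as a weighted synthetic dataset. The policymaker passes the proposal if $Q_t\phi_t>c_t+\alpha$. Anyone can check this verdict.

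Researchers observe all earlier proposals and releases. They may collude, know $P$, and hold any other information that is independent of the raw dataset. A policy is \emph{$(\alpha,\beta)$-accurate} for $P$ if, for every strategy of the researchers,
\[
\Pr\big[\,|Q_t\phi_t-P\phi_t|\le\alpha\text{ for all }t\le k\,\big]\ge1-\beta.
\]
On this event every strong proposal passes and every false one fails. So an accurate policy earns at least $1-h-\beta$ per period.

\subsubsection{Remarks about the Model}

First, accuracy is the usual requirement in adaptive data analysis, where scores are called statistical queries. Our results apply to that problem directly, with $Q_t\phi_t$ as the answer.

Second, the principal can publish an ordinary unweighted file instead. By Hoeffding's inequality, $O(\alpha^{-2}\log(k/\beta))$ fresh draws from $Q_t$ in each period suffice, at the cost of doubling $\alpha$ and $\beta$.

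Third, the model leaves room for exploration. The principal can set aside additional rows and publish them in full, since they are independent of the $N$ rows she keeps.

Fourth, some restriction on $P$ is unavoidable. The lower bound of Steinke and Ullman (2015) uses $O(N^2)$ binary variables, and any population on that many variables lies in $\cP(b,1)$ with $b=O(N^2)$. Their population also consists of $O(N)$ equally likely types, so it is a network in which the type is the only parent and $\mu$ is of order $1/N$. Thus the sample size must grow polynomially in both $b$ and $1/\mu$.

\subsection{Screening Using Synthetic Data}

We begin with policies that ignore the proposals. A \emph{scheduled} policy generates releases $R_1,R_2,\dots$ from the raw dataset alone. They can take any form and be correlated in any way. We also allow any test, so that the verdict in period $t$ is any randomized function of $R_1,\dots,R_t$ and the current proposal. Let $C_0=5\cdot10^5$.

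\begin{prop}\label{prop:scheduled}
Let $\alpha\le1/25$ and $d=\lceil\max\{200,C_0\alpha^2N\}\rceil$, and suppose there are $D\ge d$ binary variables. There is a prior over populations with independent variables such that, for every scheduled policy and every test, the following holds in some period $t\le d$. A maven who knows $P$ and ignores the data submits a strong proposal. A hacker who knows only the prior and the past releases submits a proposal that is false with probability at least $0.9$. Their probabilities of passing differ by at most $0.05$.
\end{prop}

The hacker can imitate the maven in every respect that past releases can check. So each release has to disclose new information about all the covariates, and the raw dataset soon has none left. A responsive policy needs to disclose information only about the score at hand, and only when the current public data gets it wrong. This changes the lifetime from linear to nearly exponential.

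\begin{thm}\label{thm:main}
There is a universal constant $C$ with the following property. Fix the parents, $b$, $\mu$, $k$, and $\alpha,\beta\in(0,1/2]$, and let $\Lambda=\log\big(rD/(\alpha\mu)\big)$. If
\[
N\ge C\,\frac{1+b}{\mu}\,\Lambda^5\,\frac{\log(k\Lambda/\beta)}{\alpha^2},
\]
then there is a deterministic release policy that is $(\alpha,\beta)$-accurate for $k$ periods, for every $P\in\cP(b,\mu)$.
\end{thm}

The theorem applies, with $b=0$ and $\mu=1$, to the very populations in Proposition \ref{prop:scheduled}. The next result shows that for fixed $b$ and $\mu$ and for $k\le2^D$, it is tight up to polylogarithmic factors in $rD/\alpha$.

\begin{prop}\label{prop:lower}
Let $\alpha\le1/25$ and suppose $d=\min\{D,\lfloor\log_2k\rfloor\}\ge200$. A policy that is $(\alpha,1/2)$-accurate for all populations of $D$ independent binary variables needs $N>d/(C_0\alpha^2)$, even if the scores are announced in advance.
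\end{prop}

\section{The Release Policy}

We first isolate the property that we need from synthetic data. We then show how to use it, and finally how to obtain it.

\subsection{Reliable Generators}

A \emph{generator} turns a batch of independent rows from $P$ into a distribution $K$ on $\X$. It is \emph{$(\lambda,A,\delta)$-reliable} for $P$ if there is an event $G$ about the batch, of probability at least $1-\delta$, such that
\begin{equation}\label{eq:reliable}
\E\big[\one_G\,(Ke^g)^{-\lambda}\big]\le A\,e^{-\lambda Pg}\qquad\text{for every }g:\X\to\mathbb R.
\end{equation}
The expectation is over the batch.

To interpret this, recall that $\log Ke^g$ is the maximum of $Qg-\mathrm{KL}(Q\,\|\,K)$ over distributions $Q$. It is the highest mean of $g$ that we can reach by reweighting $K$, net of the cost of reweighting. By Markov's inequality, (\ref{eq:reliable}) implies that on $G$ this falls short of the true mean by $u$ with probability at most $Ae^{-\lambda u}$. What matters is that the bound holds for \emph{every} $u$, however large. The empirical distribution of $n$ real rows has no such property. With probability $2^{-n}$ all the rows miss a given half of the population, and then the shortfall can be arbitrarily large.

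\subsection{A Chain of Synthetic Datasets}

Let $B=D\log r$. Let $H$ be the smallest positive integer with $2^H>4B(H+1)^2/\alpha^2$, and set
\begin{equation}\label{eq:parameters}
\tau=\frac{\alpha}{H+1},\qquad\lambda=\frac{16}{\tau^2}\log\frac{16kH}{\beta}.
\end{equation}
The principal splits her rows into $H$ batches and generates $K_1,\dots,K_H$ from them. She lets $K_0$ be uniform on $\X$. Each \emph{level} $\ell\in\{0,\dots,H\}$ carries a function $g_\ell$, initially zero, and has the current distribution $Q^\ell(x)\propto K_\ell(x)e^{g_\ell(x)}$. In period $t$ she proceeds as follows.
\begin{enumerate}
\item Compute the estimates $y_\ell=Q^\ell\phi_t$.
\item If $|y_{\ell+1}-y_\ell|\le\tau$ for all $\ell<H$, publish $Q_t=Q^0$ and end the period.
\item Otherwise take the smallest $\ell$ that violates this, and let $\xi$ be the sign of $y_{\ell+1}-y_\ell$. \emph{Revise link $\ell$}:
\[
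g_\ell\leftarrow g_\ell+2\tau\xi\phi_t,\qquad g_{\ell+1}\leftarrow g_{\ell+1}-\tau\xi\phi_t.
\]
Return to step 1.
\end{enumerate}
The functions $g_\ell$ carry over from one period to the next. If she ever reaches $2^H$ revisions in total, she stops revising and publishes $Q^0$ from then on.

\begin{prop}\label{prop:chain}
If the generator is $\big(\lambda,\,4e^{\lambda\tau^2/16},\,\beta/(2H)\big)$-reliable for $P$, then this policy is $(\alpha,\beta)$-accurate for $P$.
\end{prop}

The intuition is that repairs outrun damage. A revision leaks about $\log k$ bits about a batch, namely its date and its sign. By reliability, these bits let the researchers do only about $(\log k)/\lambda$ units of damage. But the same revision repairs about $\tau^2$ units, which is more. As a result, our bound on the number of revisions halves from each link to the next, and the last level is never led astray. Since neighbors agree to within $\tau$, the public level is accurate too.

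\subsection{Building a Reliable Generator}

Everything rests on the following fact about sample means. It says that a small floor is enough to give them very high negative moments.

\begin{lem}\label{lem:core}
Let $\hat\pi$ be the empirical distribution of $n$ independent draws from $\pi$. Let $T\ge2$, $\varepsilon\ge0$, and let $f\ge0$ satisfy $\pi\min\{f^{1/T},e\}\ge1-\varepsilon$. If $0<\lambda\le n/(1000T)$, then
\[
\E\big[\max\{\hat\pi f,e^{-T}\}^{-\lambda}\big]\le e^{n\varepsilon/7}+e^{-n/400}.
\]
\end{lem}

When $\varepsilon=0$ the bound exceeds 1 by an exponentially small amount. This lets us multiply it across a very large number of variables.

Let $L=2+\log(rD/\mu)$, and take $n^\circ=\lceil2000L\lambda/\mu\rceil$ rows. For a context $a$ of variable $j$, let $\hat\pi_j(\cdot\mid a)$ be the empirical distribution of $x_j$ among the rows with that context, or the uniform distribution $U_j$ if there are none. Define
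\[
\tilde\pi_j(\cdot\mid a)=\frac{D\,\hat\pi_j(\cdot\mid a)+U_j}{D+1},\qquad K^\circ(x)=\prod_{j=1}^D\tilde\pi_j(x_j\mid x_{\pa(j)}).
\]
So $K^\circ$ copies each entry from a matching real row, and occasionally replaces it with pure noise. For $f>0$, write $\|f\|=(Pf^{1/L})^L$.

\begin{lem}\label{lem:columns}
Let $P\in\cP(b,\mu)$, $\lambda\ge1$ and $s=2+2002\,bL/\mu$. There is an event $G$ of probability at least $1-e^{-\lambda}$ such that, for every $f>0$,
\begin{equation}\label{eq:rough}
\E\big[\one_G\,(K^\circ f)^{-\lambda}\big]\le e^{\lambda s}\,\|f\|^{-\lambda}.
\end{equation}
\end{lem}

An unlucky event now spoils one column, which can be repaired at a cost of about $L$. Spoiling many columns takes many unlucky events. However, $K^\circ$ is biased, because it ignores any departure from the network. The bias shows up in the factor $e^{\lambda s}$. We remove it by using real rows most of the time and keeping $K^\circ$ as a fallback.

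\begin{lem}\label{lem:mix}
Suppose $K^\circ$ satisfies (\ref{eq:rough}) for some $\lambda\ge1$, $s\ge2$ and event $G$. Let $0<\zeta\le1$ and $T=s+\log(1/\zeta)+L\log(L/\zeta)$. Let $\hat P$ be the empirical distribution of $n'=\lceil1000T\lambda\rceil$ further rows. Then
\[
K=\frac{\hat P+\zeta K^\circ}{1+\zeta}
\]
satisfies (\ref{eq:reliable}) with the same $\lambda$ and $G$, and with $A=4e^{144\lambda\zeta}$.
\end{lem}

Taking $\zeta=\tau^2/2304$ gives the generator that Proposition \ref{prop:chain} calls for.

\subsection{Further Extensions}

\subsubsection{A Continuum of Covariates}

The baseline model of Echenique and He (2024) has a continuum of independent covariates and one binary outcome. We can allow this if each proposal names finitely many variables.

\begin{prop}\label{prop:continuum}
Let the variables be indexed by any infinite set, and suppose $P\le e^bP^\circ$ for some product measure $P^\circ$. If each score depends on at most $d$ variables, then Theorem \ref{thm:main} holds with $D=kd$ and $\mu=1$.
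\end{prop}

Their model is a special case with $b=\log2$. For fixed $\alpha$, $\beta$ and $d$, it can therefore be reused for $\exp(cN^{1/6})$ periods.

\subsubsection{Unobserved Confounders}

Covariates are often dependent through a variable that is not recorded, such as ancestry in genetic data. The lifetime remains far beyond any polynomial.

\begin{prop}\label{prop:hidden}
Suppose $P\in\cP(b,\mu)$, but some variables, with $M$ joint values, are missing from the raw dataset. Scores and releases involve only the observed variables. Then Theorem \ref{thm:main} holds once we add
\[
C\,\frac{\Lambda^6\log M}{\mu}\cdot\frac{\log^2(k\Lambda/\beta)}{\alpha^4}
\]
to the required number of observations.
\end{prop}

This covers every mixture of $M$ populations with independent covariates, as long as each has weight at least $\mu$.

\section{Concluding Discussion}

The useful life of a dataset depends on how it is released and on what is known about its structure. Scheduled noise lasts a linear number of periods. Without structure, no policy lasts more than a quadratic number. With a known dependence graph, synthetic data that responds to proposals lasts almost as long as if every hypothesis had been pre-registered.

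These are statements about information, and they have limits. Computing the releases may take time exponential in $D$. The constants are too large for the policy to be used as it stands. The releases do not protect privacy. We also do not know whether the result survives when the graph is sparse but unknown, with links too weak to detect.

\appendix
\section{Proofs}

\subsection{Proof of Propositions \ref{prop:scheduled} and \ref{prop:lower}}

\begin{proof}
Both results use one construction. Suppose $200\le d\le D$ and $C_0\alpha^2N\le d$. Let
\[
z=25\alpha\le1,\qquad\theta=1/\sqrt d,\qquad\varepsilon=\frac{\tan(z/d)}{\tan\theta}\le\frac{2z}{\sqrt d}<1.
\]
Draw $\sigma$ uniformly from $\{\pm1\}^d$. Under $P_\sigma$ the variables take values $\pm1$ and are independent. Variable $j\le d$ has mean $\varepsilon\sigma_j$, and the others have mean zero. For $v\in\{\pm1\}^d$, define the score
\[
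\phi_v(x)=\tfrac12+\tfrac12\sin\Big(\theta\sum_{j\le d}v_jx_j\Big).
\]
The mean of $e^{i\theta v_jx_j}$ is $\cos\theta+i\varepsilon\sigma_jv_j\sin\theta=\rho\,e^{i\sigma_jv_jz/d}$, where $\rho\ge\cos\theta$ does not depend on $j$. Hence
\[
P_\sigma\phi_v=\tfrac12+\tfrac12\rho^d\sin\big(z\langle\sigma,v\rangle/d\big),\qquad\rho^d\ge\big(1-\tfrac1{2d}\big)^d\ge\tfrac12.
\]
Let $c=\frac12+\frac12\rho^d\sin(z/2)$. The proposal $(\phi_v,c)$ is false whenever $\langle\sigma,v\rangle\le d/2$. Since $\sin z-\sin(z/2)\ge z/3$ on $[0,1]$, we have $P_\sigma\phi_\sigma-c\ge z/12>2\alpha$. So $(\phi_\sigma,c)$ is strong.

Let $S$ be the raw dataset. A coin with mean $\pm\varepsilon$ has divergence at most $\varepsilon^2$ from a fair coin. So the mutual information satisfies
\[
I(\sigma;S)\le Nd\varepsilon^2\le2500\alpha^2N\le d/200.
\]
Let $v$ be any guess computed from $S$ and independent randomness. If $v$ were independent of $\sigma$, the event $\langle\sigma,v\rangle>d/2$ would have probability at most $e^{-d/8}$ by Hoeffding's inequality. Data processing for this event gives
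\begin{equation}\label{eq:guess}
\Pr[\langle\sigma,v\rangle>d/2]\le\frac{I(\sigma;S)+\log2}{d/8}<0.1.
\end{equation}

For Proposition \ref{prop:scheduled}, the chain rule gives $\sum_{t\le d}I(\sigma;R_t\mid R_{<t})\le d/200$. So some $t\le d$ has $I(\sigma;R_t\mid R_{<t})\le1/200$. In that period the maven submits $(\phi_\sigma,c)$. The hacker draws $v$ from the posterior of $\sigma$ given $R_{<t}$ and submits $(\phi_v,c)$. By (\ref{eq:guess}), his proposal is false with probability at least $0.9$. The divergence of the law of $(\sigma,R_{\le t})$ from that of $(v,R_{\le t})$ equals $I(\sigma;R_t\mid R_{<t})$. By Pinsker's inequality, their total variation distance is at most $0.05$, and so the passing probabilities differ by at most $0.05$.

For Proposition \ref{prop:lower}, suppose $N\le d/(C_0\alpha^2)$. The researchers submit all $2^d\le k$ scores $\phi_v$. Let $\hat v$ be the one with the highest published mean. If all answers are within $\alpha$, then $P_\sigma\phi_{\hat v}\ge P_\sigma\phi_\sigma-2\alpha>c$, so $\langle\sigma,\hat v\rangle>d/2$. By (\ref{eq:guess}) this has probability below $0.1$, which contradicts accuracy.
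\end{proof}

\subsection{Proof of Proposition \ref{prop:chain}}

\begin{proof}
We analyze a modified process. It has no cap on revisions, and it has one more link, numbered $H$, which compares $y_H$ with the truth $y_{H+1}=P\phi_t$. As before, the smallest violated link is revised first. A revision of link $H$ adds $2\tau\xi\phi_t$ to $g_H$ and changes nothing else.

It suffices to show that, with probability at least $1-\beta$, the modified process makes fewer than $2^H$ revisions and never revises link $H$. On that event it coincides with the actual policy. Moreover, each period ends with all $H+1$ links in agreement, so $|Q_t\phi_t-P\phi_t|\le(H+1)\tau=\alpha$.

Condition on the researchers' randomness and side information, so that their strategy is deterministic. At any moment, let $m_\ell$ be the number of revisions of link $\ell$ so far, and define
\[
m^*=\sum_{\ell=0}^H2^\ell m_\ell,\qquad\Phi_\ell(g)=\log K_\ell e^g-Pg,\qquad\Phi=\sum_{\ell=0}^H2^\ell\Phi_\ell(g_\ell).
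\]

\emph{Step 1: revisions lower the potential.} Since $\phi_t$ takes values in $[0,1]$, Hoeffding's lemma under $Q^\ell$ gives, for every real $u$,
\[
\Phi_\ell(g_\ell+u\phi_t)-\Phi_\ell(g_\ell)\le u\,(y_\ell-P\phi_t)+u^2/8.
\]
So a revision of link $\ell<H$ changes $\Phi$ by at most
\[
2^\ell\Big[2\tau\xi(y_\ell-P\phi_t)+\frac{\tau^2}2\Big]+2^{\ell+1}\Big[-\tau\xi(y_{\ell+1}-P\phi_t)+\frac{\tau^2}8\Big]
=2^\ell\Big[-2\tau|y_{\ell+1}-y_\ell|+\frac{3\tau^2}4\Big].
\]
This is at most $-2^\ell\tau^2$. For $\ell=H$ only the first bracket appears, and the same bound holds because $y_{H+1}=P\phi_t$. Initially $\Phi=0$, so at every moment
\begin{equation}\label{eq:down}
\Phi\le-\tau^2m^*.
\end{equation}

\emph{Step 2: each $g_\ell$ has a short description.} Fix $\ell\ge1$ and condition on batches $1,\dots,\ell-1$. List the revisions of links $\ell-1$ and $\ell$ so far, in order, recording the period, the link and the sign of each. This is a word of length $m_{\ell-1}+m_\ell$ in an alphabet of $4k$ letters.

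For any word $w$, we define a function $g_w$ by replaying levels $0,\dots,\ell-1$ as follows. In period $t$, obtain $\phi_t$ from the researchers' strategy and the replayed history. Revise links $0,\dots,\ell-2$ by the usual rule. Whenever none of them is violated, take the next unused letter of $w$ with period $t$ and link $\ell-1$, and add $2\tau\xi\phi_t$ to $g_{\ell-1}$, where $\xi$ is its sign. When none is violated and no such letter remains, publish level 0 and move to period $t+1$.

Let $g_w$ be the sum of $-\tau\xi\phi_t$ over the letters for link $\ell-1$ and of $2\tau\xi\phi_t$ over the letters for link $\ell$, using the replayed scores. If the replay never reaches some period named in $w$, set $g_w=0$. The functions $g_w$ do not depend on batch $\ell$.

In the modified process, link $\ell-1$ is revised only when all smaller links agree, and revisions of larger links leave levels $0,\dots,\ell-1$ unchanged. So replaying the actual word reproduces the actual scores up to the current period. Thus at every moment $g_\ell=g_w$, where $w$ is the actual word.

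\emph{Step 3: the potential cannot fall far.} Let $G_\ell$ be the event in (\ref{eq:reliable}) for batch $\ell$. By (\ref{eq:parameters}), $e^{-\lambda\tau^2/16}=\beta/(16kH)$. For a word $w$ of length $m$, Markov's inequality and (\ref{eq:reliable}) give
\[
\Pr\Big[G_\ell\text{ and }\Phi_\ell(g_w)<-\frac{\tau^2}8-\frac{m\tau^2}{16}\Big]\le4e^{-(m+1)\lambda\tau^2/16}\le\frac{\beta}{4H}(8k)^{-m}.
\]
There are $(4k)^m$ words of length $m$, so the sum over all words is at most $\beta/(2H)$. Also, $G_\ell$ fails with probability at most $\beta/(2H)$. Hence, with probability at least $1-\beta$, at every moment and for every $\ell\ge1$,
\[
\Phi_\ell(g_\ell)\ge-\frac{\tau^2}8-(m_{\ell-1}+m_\ell)\frac{\tau^2}{16}.
\]
At level 0 we always have $K_0e^g\ge r^{-D}e^{\max g}$, so $\Phi_0(g_0)\ge-B$. Since $\sum_{\ell\ge1}2^\ell(m_{\ell-1}+m_\ell)\le3m^*$, we obtain
\[
\Phi\ge-B-2^{H-2}\tau^2-\tfrac3{16}\tau^2m^*.
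\]
The choice of $H$ gives $B/\tau^2<2^{H-2}$. Together with (\ref{eq:down}), this yields $\frac{13}{16}m^*<2^{H-1}$. So $m^*<2^H$ at every moment. In particular, there are fewer than $2^H$ revisions, and $m_H=0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:core}}

\begin{proof}
Let $\psi=\min\{f^{1/T},e\}$, $V=\max\{\hat\pi\psi^2,e^{-2}\}$ and $\rho=\lambda T/2\le n/2000$. By Jensen's inequality, $\hat\pi f\ge\hat\pi\psi^T\ge(\hat\pi\psi^2)^{T/2}$. So $\max\{\hat\pi f,e^{-T}\}^{-\lambda}\le V^{-\rho}$. We use the identity
\[
\E V^{-\rho}=\frac1{\Gamma(\rho)}\int_0^\infty t^{\rho-1}\,\E e^{-tV}\,dt.
\]

First let $t\le n/14$, and put $\eta=t/n$ and $u=\psi-1$. Then $\psi^2-1=2u+u^2$. Also $(\psi^2-1)^2\le(1+e)^2u^2\le14u^2$, and $\pi u\ge-\varepsilon$. Since $e^{-z}\le1-z+z^2$ for $z\ge-1$,
\[
\pi e^{-\eta(\psi^2-1)}\le1-2\eta\,\pi u-\eta\,\pi u^2+14\eta^2\,\pi u^2\le1+2\eta\varepsilon.
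\]
By independence, $\E e^{-tV}\le e^{-t}(1+2\eta\varepsilon)^n\le e^{-t}e^{n\varepsilon/7}$. So this range of $t$ contributes at most $e^{n\varepsilon/7}$.

Now let $t>n/14$. Since $V>1/8$, we have $e^{-tV}\le e^{-n/224}e^{-t/16}$. So this range contributes at most $e^{-n/224}16^\rho\le e^{-n/400}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:columns}}

\begin{proof}
Let $G_j$ be the event that every context of each of the variables $1,\dots,j$ occurs in at least $n^\circ\mu/2$ rows. It is determined by the first $j-1$ columns of the batch. Let $G=G_D$, and let $G_0$ be the sure event. There are at most $D/\mu\le e^L$ contexts in all. By the Chernoff bound, $G$ fails under $P$ with probability at most
\[
e^Le^{-n^\circ\mu/8}\le e^{L-250L\lambda}\le e^{-\lambda}.
\]
In Steps 1 and 2 we suppose that the rows are drawn from the network $P^\circ$, and write $\E^\circ$ for the expectation.

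\emph{Step 1: one variable.} Condition on the first $j-1$ columns, and suppose $G_j$ holds. Fix a context $a$ of $j$, and abbreviate $\pi=\pi_j(\cdot\mid a)$, and likewise $\hat\pi$ and $\tilde\pi$. The rows with context $a$ number at least $1000L\lambda$, and their $j$th entries are independent draws from $\pi$.

Let $\varphi>0$ be a function of $x_j$ with $\pi\varphi^{1/L}=1$, so that $\max\varphi\ge1$. Since $e^{-L}\le1/(rD)$,
\[
\tilde\pi\varphi\ge(1+1/D)^{-1}\max\{\hat\pi\varphi,\,e^{-L}\max\varphi\}.
\]
If $\max\varphi\ge e^L$, the maximum on the right is at least 1. Otherwise $\varphi^{1/L}<e$, and Lemma \ref{lem:core} applies with $T=L$ and $\varepsilon=0$. Its bound is at most $1+e^{-2.5L\lambda}\le1+1/D$. In both cases,
\begin{equation}\label{eq:one}
\E^\circ\big[(\tilde\pi\varphi)^{-\lambda}\mid\text{first }j-1\text{ columns}\big]\le\kappa:=(1+1/D)^{\lambda+1}.
\end{equation}

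\emph{Step 2: all variables.} Let $f_D=f$, and define backwards
\[
f_{j-1}(x_{<j})=\Big(\sum_v\pi_j(v\mid x_{\pa(j)})\,f_j(x_{<j},v)^{1/L}\Big)^L.
\]
Then $f_0=(P^\circ f^{1/L})^L$. Let $Z_j=K^\circ f_j$, which depends only on the first $j$ columns. We have $Z_0=f_0$ and $Z_D=K^\circ f$. Summing over the values $x$ of the first $j-1$ variables,
\[
\frac{Z_j}{Z_{j-1}}=\sum_xw(x)R(x),
\]
where
\[
w(x)=\frac{K^\circ(x)f_{j-1}(x)}{Z_{j-1}},\qquad R(x)=\sum_v\tilde\pi_j(v\mid x_{\pa(j)})\frac{f_j(x,v)}{f_{j-1}(x)},
\]
and $K^\circ(x)$ is a marginal probability. The weights $w$ sum to one and are determined by the first $j-1$ columns. By convexity, $(Z_j/Z_{j-1})^{-\lambda}\le\sum_xw(x)R(x)^{-\lambda}$.

For each $x$, the function $\varphi(v)=f_j(x,v)/f_{j-1}(x)$ is normalized as in Step 1. So (\ref{eq:one}) and $G_j\subseteq G_{j-1}$ give
\[
\E^\circ[\one_{G_j}Z_j^{-\lambda}]\le\kappa\,\E^\circ[\one_{G_{j-1}}Z_{j-1}^{-\lambda}].
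\]
Since $\kappa^D\le e^{\lambda+1}\le e^{2\lambda}$, we conclude that $\E^\circ[\one_G(K^\circ f)^{-\lambda}]\le e^{2\lambda}f_0^{-\lambda}$.

\emph{Step 3: the true population.} Since $P\le e^bP^\circ$, every batch is at most $e^{n^\circ b}$ times as likely under $P$ as under $P^\circ$. For the same reason, $f_0\ge e^{-bL}\|f\|$. Therefore
\[
\E[\one_G(K^\circ f)^{-\lambda}]\le e^{n^\circ b+2\lambda+\lambda bL}\,\|f\|^{-\lambda}.
\]
Finally, $n^\circ\le2001L\lambda/\mu$, so the exponent is at most $\lambda s$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:mix}}

\begin{proof}
Adding a constant to $g$ scales both sides of (\ref{eq:reliable}) equally, so assume $Pg=0$. Let $f=e^g$. By Jensen's inequality, $\|f\|\ge1$. Let $W=e^sK^\circ f/\|f\|$, so that $\E[\one_GW^{-\lambda}]\le1$ by (\ref{eq:rough}). We have
\[
Kf\ge e^{-\zeta}\max\{\hat Pf,\ \zeta e^{-s}\|f\|\,W\}.
\]

Suppose first that $P(g-T)_+\ge\zeta$. Since $e^{g/L}\ge e^{T/L}(g-T)_+/L$, we get $\|f\|\ge e^T(\zeta/L)^L=e^s/\zeta$. Then $Kf\ge e^{-\zeta}W$, and $\E[\one_G(Kf)^{-\lambda}]\le e^{\lambda\zeta}$.

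Suppose instead that $P(g-T)_+<\zeta$. Then
\[
P\min\{f^{1/T},e\}\ge1+\frac{P\min\{g,T\}}T\ge1-\frac\zeta T.
\]
We apply Lemma \ref{lem:core} with $\varepsilon=\zeta/T$. Since $n'\le1001T\lambda$, it gives
\[
\E\big[\max\{\hat Pf,e^{-T}\}^{-\lambda}\big]\le2e^{143\lambda\zeta}.
\]
Also $\zeta e^{-s}\|f\|\ge e^{-T}$, so
\[
Kf\ge e^{-\zeta}\min\{1,W\}\max\{\hat Pf,e^{-T}\}.
\]
The pair $(W,\one_G)$ is independent of $\hat P$, and $\E[\one_G\min\{1,W\}^{-\lambda}]\le2$. Hence $\E[\one_G(Kf)^{-\lambda}]\le4e^{144\lambda\zeta}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Take $H$, $\tau$ and $\lambda$ as in (\ref{eq:parameters}), and let $\zeta=\tau^2/2304$. By Lemmas \ref{lem:columns} and \ref{lem:mix}, a batch of $n^\circ+n'$ rows yields a generator that is $(\lambda,4e^{\lambda\tau^2/16},e^{-\lambda})$-reliable for every $P\in\cP(b,\mu)$. Since $e^{-\lambda}\le\beta/(2H)$, Proposition \ref{prop:chain} shows that the policy is $(\alpha,\beta)$-accurate.

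It remains to count rows. Each of $H$, $L$ and $\log(L/\zeta)$ is $O(\Lambda)$. Hence
\[
\lambda=O\Big(\frac{\Lambda^2\log(k\Lambda/\beta)}{\alpha^2}\Big),\qquad T=O\Big(\frac{(1+b)\Lambda^2}{\mu}\Big).
\]
The policy uses $H(n^\circ+n')=O\big(H\lambda(L/\mu+T)\big)$ rows, which is the stated bound.
\end{proof}

\subsection{Proof of Proposition \ref{prop:continuum}}

\begin{proof}
Set all parameters using $D=kd$ and $\mu=1$. Define $K_0$, $K^\circ$ and $K$ on the whole product space by the same formulas. As there are no parents, $G$ is the sure event.

The proof of Proposition \ref{prop:chain} applies (\ref{eq:reliable}) only to the functions $g_w$. Each is a linear combination of at most $k$ scores, so it depends only on some set $J$ of $D$ variables, and $J$ does not depend on the batch in question. The marginal of $P$ on $J$ lies in $\cP(b,1)$. The marginal of $K$ on $J$ is the generator of Lemmas \ref{lem:columns} and \ref{lem:mix} built from those columns. So (\ref{eq:reliable}) holds for $g_w$. Likewise $g_0$ depends on at most $D$ variables, so $\Phi_0(g_0)\ge-D\log r$. The rest of the proof is unchanged.
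\end{proof}

\subsection{Proof of Proposition \ref{prop:hidden}}

\begin{proof}
There are $M^{n^\circ}$ ways to fill in the missing entries of $n^\circ$ rows. Build $K^\circ$ from each, average the results, and let $\bar K$ be the marginal of this average on the observed variables. One of the ways is the true one. So $\bar Kf\ge M^{-n^\circ}K^\circ f$ for every positive function $f$ of the observed variables, where $K^\circ$ is built from the true complete rows.

By Lemma \ref{lem:columns}, $\bar K$ therefore satisfies (\ref{eq:rough}) with $s$ replaced by $s+n^\circ\log M$. The event $G$ now involves the missing entries, which is harmless because the policy never needs to observe it. Apply Lemma \ref{lem:mix} and Proposition \ref{prop:chain} to the observed variables. The value of $T$ rises by $n^\circ\log M$. So the number of rows rises by $O(H\lambda n^\circ\log M)=O(\Lambda^2\lambda^2\log M/\mu)$, which is the stated term.
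\end{proof}

\end{document}
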